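\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\nt}{\nabla_{\!\top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Large incident waves for the focusing nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the stationary scattering problem for the focusing equation
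$$-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\RN,\qquad N\ge3,\quad \tfrac{2(N+1)}{N-1}\le p<\tfrac{2N}{N-2},$$
for every incident Herglotz wave. The range includes the Kerr nonlinearity in $\R^3$, at any incident power. If the medium fills the space or a half-space, the solution is bounded in terms of the incident power alone, and it can form filaments in only finitely many directions. If $Q$ decays and is nontrapping, the solution lies in $L^p(\RN)$ and satisfies Sommerfeld's radiation condition. In contrast, for $p\ge\frac{2N}{N-2}$ and a class of star-shaped media, we show that large multiples of any nontrivial incident wave admit no solution.
\end{abstract}

\section{Introduction}
We study complex-valued solutions of the focusing nonlinear Helmholtz equation
\begin{equation}\label{eq}
-\Delta u-k^2u=f(u):=Q(x)|u|^{p-2}u\quad\text{in }\RN,
\end{equation}
where $N\ge3$, $k>0$, and $Q\ge0$ is bounded. After rescaling we take $k=1$. Put $p_\ast=\frac{2(N+1)}{N-1}$ and $2^\ast=\frac{2N}{N-2}$. Real standing waves of \eqref{eq} were found by dual variational methods in \cite{EW} for $p_\ast<p<2^\ast$, and by Ev\'equoz and Ye\c{s}il \cite{EY} for $p=2^\ast$. In these works the wave arriving from infinity is part of the unknown. The scattering problem prescribes it. Given an entire solution $\varphi$ of $\Delta\varphi+\varphi=0$, one looks for $u\in L^\infty_{\rm loc}(\RN)$ such that, locally uniformly in $x$,
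\begin{equation}\label{LS}
u(x)=\varphi(x)+\lim_{\rho\to\infty}\int_{\RN}\chi(y/\rho)\,\Phi(x-y)f(u)(y)\,dy .
\end{equation}
Here $\Phi(x)=\frac i4(2\pi|x|)^{\frac{2-N}2}H^{(1)}_{\frac{N-2}2}(|x|)$ is the outgoing fundamental solution. The function $\chi$ is a fixed cut-off, which plays no role when the integral converges absolutely. The incident waves of finite power are the Herglotz waves
$$\varphi_g(x)=\int_{\Sp}e^{ix\cdot\theta}g(\theta)\,d\theta,\qquad g\in L^2(\Sp).$$

For small $g$, problem \eqref{LS} was solved by Guti\'errez \cite{G} with the contraction principle. This approach was developed in \cite{M,GHSZ} and, most recently, in \cite{SS}. Large data are harder, since \eqref{LS} has neither a variational structure nor a maximum principle. Chen, Ev\'equoz and Weth \cite{CEW} treated arbitrary incident waves for localized nonlinearities of linear growth, and for defocusing powers with $Q$ of small support. For focusing powers they obtained an unbounded branch of solutions. Lacking a priori bounds, they could not decide whether it reaches a given amplitude of the incident wave.

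The underlying issue is self-focusing. For $N=3$ and $p=4$, the paraxial approximation of \eqref{eq} is the mass-critical Schr\"odinger equation, which predicts that beams above a critical power collapse \cite{K}. Whether \eqref{eq} has bounded solutions at such powers is an old question. We refer to \cite{BFT} for its history and for numerical evidence, and to Sever \cite{Se} for an existence theorem under self-adjoint boundary conditions, which do not prescribe the incident wave. A complete answer has to allow for \emph{filaments}, such as the solutions
$$e^{i\beta x_N}W(x'),\qquad -\Delta W+(\beta^2-1)W=W^{p-1}\ \text{ in }\R^{N-1},\quad\beta>1,$$
of \eqref{eq} with $Q\equiv1$. They carry finite power to infinity without decaying. Like Herglotz waves, they have energy of order $r$ in a ball of radius $r$.

Our proof of existence has three steps:
\begin{itemize}
\item[(I)] solve \eqref{eq} in a large ball $B_R$ with an absorbing boundary condition, and bound the energy by $CR$;
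\item[(II)] deduce that the energy in $B_r$ is at most $Cr$ for all $1\le r\le R$, uniformly in $R$;
\item[(III)] show that the incident wave is not lost as $R\to\infty$.
\end{itemize}
Step (II) is the main one. For the linear equation it follows from Morawetz' identity, as in \cite{PV}. A focusing term enters that identity with the wrong sign. We therefore measure the normal stress across hyperplanes through the origin, and select a hyperplane by a maximization. Maximality keeps it away from all filaments, so that the nonlinear errors along it are summable over dyadic scales. The result is an almost monotonicity formula. Convex weights that are linear near exceptional directions are familiar from Yafaev's work on many-body scattering \cite{Y}. Here those directions are not known in advance.

We consider the following media.
\begin{itemize}
\item[(Q1)] $Q\equiv1$ or $Q=\mathds{1}_{\{x_N>0\}}$.
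\item[(Q2)] $Q\in C^1(\RN)$ satisfies $0<Q\le C(1+|x|)^{-\beta}$, $|x||\nabla Q|\le CQ$ and $x\cdot\nabla Q\ge-\alpha Q$, for some $\beta>0$ and $0<\alpha<N-\frac{N-2}2p$.
\item[(Q3)] $Q=q\mathds{1}_\Omega$, where $\Omega\ni0$ is a smooth bounded domain whose outer normal satisfies $x\cdot\nu>0$, and $q\in C^1(\overline\Omega)$ is positive in $\Omega$ with $x\cdot\nabla q\le0$. If $p=2^\ast$, we require $x\cdot\nabla q\le-c|x|^2q$ for some $c>0$.
\end{itemize}
For instance, $(1+|x|^2)^{-\alpha/2}$ satisfies (Q2), and $(1-|x|^2)_+$ satisfies (Q3). The \emph{outgoing density} of a solution with $\varphi=\varphi_g$ is the distribution on $\Sp$ given by
\begin{equation}\label{gout}
g_{\rm out}(\theta)=g(\theta)+\frac{i}{2(2\pi)^{N-1}}\lim_{\rho\to\infty}\int_{\RN}\chi(y/\rho)e^{-i\theta\cdot y}f(u)(y)\,dy,
\end{equation}
whenever the limit exists. We can now state our result.

\begin{theorem}\label{main}
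Let $N\ge3$.
\begin{itemize}
\item[(i)] Let $p_\ast\le p<2^\ast$ and assume (Q1). For every $g\in L^2(\Sp)$, problem \eqref{LS} with $\varphi=\varphi_g$ has a solution $u$ with the following properties. Here $C$ depends only on $N$, $p$ and an upper bound for $\|g\|_2$.
\begin{itemize}
\item[(a)] $\|u\|_\infty\le C$, and $\int_{B_r(y)}(|\nabla u|^2+|u|^2)\le Cr$ for all $y\in\RN$ and $r\ge1$.
\item[(b)] $g_{\rm out}$ exists in $L^2(\Sp)$, and $\|g_{\rm out}\|_2\le\|g\|_2$.
\item[(c)] There is a set $\Sigma\subset\Sp$ of at most $C$ points such that
\begin{equation}\label{cones}
\sup_{r\ge1}\int_{\Gamma\cap(B_{2r}\setminus B_r)}|u|^p<\infty\quad\text{for every closed cone $\Gamma$ disjoint from }\Sigma.
\end{equation}
\end{itemize}
\item[(ii)] Let $p_\ast\le p<2^\ast$ and assume (Q2). For every $g\in L^2(\Sp)$, problem \eqref{LS} with $\varphi=\varphi_g$ has a solution $u\in L^p(\RN)\cap L^\infty(\RN)$, and $u_{\rm sc}=u-\varphi_g$ satisfies
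\begin{equation}\label{somm}
\lim_{R\to\infty}\frac1R\int_{B_R}\Bigl|\nabla u_{\rm sc}-iu_{\rm sc}\frac{x}{|x|}\Bigr|^2dx=0 .
\end{equation}
\item[(iii)] Let $p\ge2^\ast$ and assume (Q3). For every entire solution $\varphi\ne0$ of $\Delta\varphi+\varphi=0$ there is $t_0$ such that \eqref{LS}, with $t\varphi$ in place of $\varphi$, has no solution for $t\ge t_0$.
\end{itemize}
\end{theorem}

Along a filament, the integral in \eqref{cones} would grow like $r$. So (c) confines filaments to finitely many directions, and (b) says that no net power is supplied to the radiation. Part (iii) applies in particular to plane waves.

We know of no published existence result for \eqref{LS} with a focusing power and large nonradial incident waves. Some questions remain open. We do not decide whether $\Sigma$ can be taken empty in (i), and we do not prove \eqref{somm} in that case. Compactly supported $Q$ with $p<2^\ast$ is not covered. No uniqueness is claimed.

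The paper is arranged as follows. Section 2 contains the interior estimate needed for Step (II), Theorem \ref{interior}, and the proof of \eqref{cones}. Section 3 carries out the three steps and ends with the nonexistence result.

We write $B_r=B_r(0)$ and $\hat x=x/|x|$, and $\nt$ is the gradient tangential to spheres centered at $0$. For matrices, $A:B=\sum A_{ij}B_{ij}$. The cut-off $\chi\in C_c^\infty(B_1)$ is radial and nonincreasing, with $\chi=1$ on $B_{1/2}$, and $\chi_r=\chi(\cdot/r)$. In Section 2, unspecified constants $C$ depend only on $N$ and $p$.

\section{Energy estimates in the subcritical case}
\subsection{The stress tensor}
Throughout this section $p_\ast\le p<2^\ast$. By a solution we mean a weak $H^1_{\rm loc}$ solution of \eqref{eq}. By the usual subcritical bootstrap, solutions belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$, with bounds depending only on $\|Q\|_\infty$ and local $H^1$ norms. We set
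\begin{gather*}
E=|\nabla u|^2+|u|^2+Q|u|^p,\qquad \Theta(y,r)=\frac1r\int_{B_r(y)}E,\\
T=\re(\nabla\bar u\otimes\nabla u)-\Bigl(\tfrac12|\nabla u|^2-\tfrac12|u|^2-\tfrac1pQ|u|^p\Bigr)I .
\end{gather*}
Then $|T|\le CE$. Let $c_p=\frac12-\frac1p$ and $\kappa=1-Nc_p$. The equation gives $\frac12\Delta|u|^2=|\nabla u|^2-|u|^2-Q|u|^p$, and
\begin{gather}
\dv T=\tfrac1p|u|^p\nabla Q,\label{div}\\
T=\re(\nabla\bar u\otimes\nabla u)-\bigl(c_pQ|u|^p+\tfrac14\Delta|u|^2\bigr)I,\label{T}\\
\tr T=|u|^2+\kappa Q|u|^p-\tfrac{N-2}4\Delta|u|^2,\qquad E=2|u|^2+2Q|u|^p+\tfrac12\Delta|u|^2 .\label{tr}
\end{gather}
These identities hold for locally bounded solutions with any $p>2$. The condition $p<2^\ast$ means $\kappa>0$, and it yields
\begin{equation}\label{coer}
\tr T\ge\tfrac\kappa2E-\tfrac{N-2+\kappa}4\Delta|u|^2 .
\end{equation}

We first show that the nonlinearity is weak where $\Theta$ is small at all scales.

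\begin{lemma}\label{small}
There are $\eps_1,C>0$ with the following property. Let $u$ be a solution in $B_R(z)$, with $R\ge1$ and $0\le Q\le1$. If $\Theta(y,\ell)\le\eps\le\eps_1$ for all balls $B_\ell(y)\subset B_R(z)$ with $\ell\ge1$, then $\|u\|_{L^p(B_{R/4}(z))}\le C\eps^{1/2}$.
\end{lemma}
\begin{proof}
By the theorem of Kenig, Ruiz and Sogge \cite[Theorem 2.3]{KRS}, the operators $R_\sigma=(-\Delta-1-i\sigma)^{-1}$ are bounded from $L^{p'}$ to $L^p$, uniformly for $0<|\sigma|\le1$. We have $|\sigma|\|R_\sigma F\|_2^2=|\im\langle F,R_\sigma F\rangle|$, so duality gives $\|R_\sigma\|_{L^2\to L^p}\le C|\sigma|^{-1/2}$. This is a form of an estimate of Ruiz and Vega \cite{RV}.

For $\frac14\le\ell\le\frac R4$, let $m(\ell)$ be the supremum of $\|u\|_{L^p(B_\ell(y))}$ over all $y$ with $B_{4\ell}(y)\subset B_R(z)$. Sobolev's inequality gives $m(\ell)\le C\eps^{1/2}$ for $\ell\le1$. For $\ell\ge1$ put $\zeta=\chi_{2\ell}(\cdot-y)$. Then
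$$(-\Delta-1-i/\ell)(\zeta u)=\zeta f(u)+G,\qquad \|G\|_2\le C\ell^{-1/2}\eps^{1/2}.$$
Covering $B_{2\ell}(y)$ by a bounded number of balls of radius $\ell/2$ centered in it, we find $m(\ell)\le C\eps^{1/2}+Cm(\ell/2)^{p-1}$. Since $p>2$, the claim follows by induction if $\eps_1$ is small.
\end{proof}

We shall need smallness at one scale only. To prove this by induction on the scale, we give the statement a name. A solution has \emph{property} $(C_\eps)$ in a ball if, for every sub-ball $B_\rho(y)$ with $\rho\ge1$,
\begin{equation}\label{clear}
\Theta(y,\rho)\le\eps\quad\Longrightarrow\quad\int_{B_{\rho/8}(y)}|u|^p\le\eps .
\end{equation}
We call $Q$ \emph{$\tau$-flat} in a ball of radius $R$ if there
$$Q=q\mathds{1}_H,\qquad q\in C^1,\quad 0<q\le1,\quad |\nabla q|\le\tau q/R,$$
where $H$ is an open half-space, which may contain the ball or miss it. Then $Q$ is $(\tau r/R)$-flat in every sub-ball of radius $r$.

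Let $\cS(R,\eps,\tau)$ be the set of solutions in $B_R$ that have property $(C_\eps)$ and a $\tau$-flat coefficient, and for which $\partial H$ either contains $0$ or misses $B_R$. Let $P$ be the reflection in $\partial H$ in the first case, and the identity in the second. We put
$$\wt T=T+P(T\circ P)P,\qquad \wt E=E+E\circ P .$$
The part of \eqref{div} carried by $\partial H$ is normal to $\partial H$, so it cancels in $\wt T$. Hence $|\dv\wt T|\le\tau\wt E/R$. For $u\in\cS(R,\eps,\tau)$, $r\le R$, a continuous function $a$ and $\omega\in\RN$, define
$$\Lambda_r(a)=\frac1\eps\int a\,\nabla^2\chi_r:\wt T,\qquad h_r(\omega)=\Lambda_r(|\omega\cdot x|).$$
If $\Theta(0,r)\le L\eps$, then
\begin{equation}\label{Lbound}
|\Lambda_r(a)|\le C_1L\,r^{-1}\sup_{B_r}|a|.
\end{equation}
If moreover $a\in C^2$, testing $\dv\wt T$ with $\chi_r\nabla a-a\nabla\chi_r$ gives
\begin{equation}\label{Lid}
\Lambda_r(a)=\frac1\eps\int\chi_r\nabla^2a:\wt T+O\Bigl(\tau L\sup_{B_r}\bigl(|\nabla a|+|a|/r\bigr)\Bigr).
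\end{equation}
Thus $h_r(\omega)$ measures the normal stress across the disc $\omega^\perp\cap B_r$.

\subsection{Compactness properties}
The tensor $T$ has no sign, but its limits at large scales do.

\begin{lemma}\label{blow}
Let $b,L\ge1$, $r_n\to\infty$ and $\tau_n\to0$. Let $u_n\in\cS(br_n,\eps_n,\tau_n)$ satisfy $\Theta(0,br_n)\le L\eps_n$. Along a subsequence, the images of the measures $(\eps_nr_n)^{-1}\wt E\,dx$ and $(\eps_nr_n)^{-1}\wt T\,dx$ under $x\mapsto x/r_n$ converge weakly in $B_b$ to measures $\mu$ and $\cT$ with
$$\dv\cT=0,\qquad \tr\cT\ge\tfrac\kappa2\mu,\qquad \cT\ \text{positive semidefinite}.$$
\end{lemma}
\begin{proof}
The limits exist by weak compactness, and they satisfy $\dv\cT=0$ and $|\cT|\le C\mu$. Terms containing $\Delta|u_n|^2$ vanish in the limit, since two integrations by parts gain a factor $r_n^{-2}$. So \eqref{coer} gives the bound on the trace. Write $\cT=M\mu$, where $M$ is a bounded symmetric matrix field. Let $\nu$ be the limit obtained in the same way from $Q|u_n|^p$. By \eqref{T}, $M\ge0$ almost everywhere outside the support of $\nu$.

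If $\mu(\overline{B_\rho(x)})<\rho$, then \eqref{clear} applies for large $n$ at $r_nx$ and at its mirror image. It gives $\nu(B_{\rho/8}(x))=0$. Hence each $x$ in the support of $\nu$ satisfies $\mu(\overline{B_\rho(x)})\ge\rho$ for all small $\rho$.

We now follow an argument of Ambrosio and Soner \cite{AS}. Let such an $x$ be a Lebesgue point of $M$ with respect to $\mu$. Fix a small $\rho_0$, and let $\rho_j$ maximize $\rho^{-3/2}\mu(\overline{B_\rho(x)})$ on $[1/j,\rho_0]$. This function tends to infinity as $\rho\to0$, so $\rho_j\to0$. A subsequence of the measures $\mu(x+\rho_j\,\cdot)/\mu(\overline{B_{\rho_j}(x)})$ converges to a measure $\mu_0$ with
$$\mu_0(\overline{B_1})\ge1,\qquad \mu_0(B_t)\le t^{3/2}\ \ (t\ge1),\qquad \dv(M(x)\mu_0)=0 .$$
The last identity says that $\mu_0$ is invariant under translations in the range of $M(x)$. If this range had dimension at least two, we would get $\mu_0(B_t)\ge ct^2$, which is impossible. So $M(x)$ has rank at most one. Its trace is positive, and therefore $M(x)\ge0$.
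\end{proof}

In this situation we put $\Lambda^\infty_\rho(a)=\int a\,\nabla^2\chi_\rho:\cT$. If $\rho_n\to\rho\in(0,b]$, $\rho_n\le b$ and $\omega_n\to\omega$, then $h_{\rho_nr_n}(\omega_n)\to\Lambda^\infty_\rho(|\omega\cdot x|)$. Let $a$ be convex, and of class $C^2$ in an open set $U$. Mollifying $a$ and using $\dv\cT=0$ and $\cT\ge0$, we obtain
\begin{equation}\label{convex}
\Lambda^\infty_\rho(a)-\Lambda^\infty_{\rho'}(a)\ge\int_U(\chi_\rho-\chi_{\rho'})\nabla^2a:\cT\ge0\qquad(0\le\rho'\le\rho\le b),
\end{equation}
with the convention $\chi_0=0$ and $\Lambda_0^\infty=0$.

\subsection{Almost monotonicity and related estimates}
Lemma \ref{blow} gives monotonicity up to an error $o(1)$ per dyadic scale, and such errors cannot be summed. The next lemma gives a summable error on a hyperplane where the normal stress is nearly maximal.

\begin{lemma}\label{wall}
For $L,\lambda\ge1$ there are $\delta\in(0,\frac1{20})$ and $r_0,C_0>0$ with the following property. Let $r\ge r_0$, $\tau\le1/r_0$ and $u\in\cS(r/\delta,\eps,\tau)$, with $\Theta(0,\rho)\le L\eps$ for $r\le\rho\le r/\delta$. Suppose that $\frac12\le|\omega|\le2$ and
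\begin{equation}\label{second}
\tfrac12\bigl(h_{r/\delta}(\omega+v)+h_{r/\delta}(\omega-v)\bigr)\le h_r(\omega)+2\lambda\delta^2\quad\text{whenever }|v|=\delta .
\end{equation}
Then $h_{8r}(\omega)\ge h_{4r}(\omega)-C_0(r^{-1/2}+\tau)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that, for suitable $\delta$ and $r_0$,
\begin{equation}\label{clean}
\int_{B_{\delta r/20}(y)}\wt E\le\frac{\eps\delta r}{20}\qquad\text{for all }y\perp\omega\text{ with }2r\le|y|\le8r .
\end{equation}
Fix $\delta$ and put $\rho=\delta/10$. If no $r_0$ works, Lemma \ref{blow} with $b=1/\delta$ gives limits $\mu$, $\cT$, $\omega$ and a point $x_0\perp\omega$. They satisfy $2\le|x_0|\le8$, $\mu(B_\rho(x_0))\ge\delta/20$, and the limit form of \eqref{second}.

Let $\xi$ be a unit vector with $s_0:=\xi\cdot x_0\ge\frac78|x_0|$. Define the convex functions
$$\phi(s)=\tfrac12(|s|-1)+\frac1{4\rho}\int_{s_0-\rho}^{s_0+\rho}(|s|-t)_+\,dt,\qquad a(x)=\max\{|\omega\cdot x|,\ \delta\phi(\xi\cdot x)\}.$$
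Since $\phi\le0$ on $[-1,1]$, we have $a=|\omega\cdot x|$ in $B_1$. In $B_\rho(x_0)$ we have $|\omega\cdot x|\le\delta/5$ and $\phi(\xi\cdot x)>1/3$. Hence $a=\delta\phi(\xi\cdot x)$ and $\nabla^2a=\frac52\,\xi\otimes\xi$ there. Finally $|\phi(s)-|s||\le5$, so $a$ differs by at most $5\delta$ from
$$\max\{|\omega\cdot x|,\delta|\xi\cdot x|\}=\tfrac12|(\omega+\delta\xi)\cdot x|+\tfrac12|(\omega-\delta\xi)\cdot x| .$$
By \eqref{convex}, \eqref{Lbound} and \eqref{second},
$$\tfrac52\int_{B_\rho(x_0)}\xi\otimes\xi:\cT\le\Lambda^\infty_{1/\delta}(a)-\Lambda^\infty_1(a)\le(2\lambda+5C_1L)\delta^2 .$$
The admissible $\xi$ fill a spherical cap of fixed size. Averaging over it and using $\cT\ge0$ gives $\mu(B_\rho(x_0))\le C(\lambda+L)\delta^2$. This is a contradiction if $\delta$ is small in terms of $\lambda$ and $L$.

\emph{Step 2.} Constants may now depend on $L$ and $\lambda$. Put $t=\sqrt r$ and $Z=\{2r\le|x|\le8r,\ |\omega\cdot x|\le t\}$. For large $r$, the set $Z$ is covered by a bounded number of balls $B_{\delta r/160}(y)$ with $y$ as in \eqref{clean}. So \eqref{clear} gives $\int_Z(|u|^p+|u\circ P|^p)\le C\eps$.

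Let $\eta$ be smooth and convex, with $\eta(s)=|s|$ for $|s|\ge1$. Put $a=t\eta(\omega\cdot x/t)$. By \eqref{Lbound}, $\Lambda_{4r}(a)$ and $\Lambda_{8r}(a)$ differ from $h_{4r}(\omega)$ and $h_{8r}(\omega)$ by at most $Ct/r$. The function $\psi=(\chi_{8r}-\chi_{4r})\,t^{-1}\eta''(\omega\cdot x/t)$ is supported in $Z$. It satisfies $0\le\psi\le C/t$ and $|\Delta\psi|\le C/t^3$. By \eqref{Lid} and \eqref{T},
$$\Lambda_{8r}(a)-\Lambda_{4r}(a)\ge\frac1\eps\int\psi\,\omega\otimes\omega:\wt T-C\tau\ge-\frac Ct-\frac{Cr}{t^3}-C\tau .$$
Since $t=\sqrt r$, the lemma follows.
\end{proof}

\begin{proposition}\label{mono}
For $L\ge1$ and $\gamma>0$ there is $r_0$ with the following property. Let $r_0\le r\le R$, $\tau\le1/r_0$ and $u\in\cS(R,\eps,\tau)$, with $\Theta(0,\rho)\le L\eps$ for $r\le\rho\le R$. Then
$$h_r(\omega_0)\le h_R(\omega_0)+\gamma\qquad\text{for all }\omega_0\in\Sp .$$
\end{proposition}
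\begin{proof}
By \eqref{Lbound}, $h_\rho$ is Lipschitz with constant $C_1L$ for $r\le\rho\le R$. Choose $\lambda\ge1$ with $C_1L/\lambda\le\frac12$ and $(C_1L)^2/\lambda\le\gamma/2$. Let $(r_\ast,\omega)$ maximize
$$(\rho,\omega')\mapsto h_\rho(\omega')-\lambda|\omega'-\omega_0|^2\qquad\text{on }[r,R]\times\RN .$$
Then $|\omega-\omega_0|\le C_1L/\lambda$. Moreover $h_r(\omega_0)\le h_{r_\ast}(\omega)$ and $h_R(\omega)\le h_R(\omega_0)+\gamma/2$. It remains to prove that $h_R(\omega)\ge h_{r_\ast}(\omega)-\gamma/2$. Maximality also gives
\begin{equation}\label{max}
\tfrac12\bigl(h_\rho(\omega+v)+h_\rho(\omega-v)\bigr)\le h_{r_\ast}(\omega)+\lambda|v|^2\qquad(r\le\rho\le R,\ v\in\RN).
\end{equation}

Take $\delta$ and $C_0$ from Lemma \ref{wall}, and put $\gamma'=\min\{\lambda\delta^2,\gamma/4\}$. If $r_0$ is large, then
\begin{equation}\label{soft}
h_{\rho}(\omega)\ge h_{\rho'}(\omega)-\gamma'/2\qquad\text{for }r\le\rho'\le\rho\le\min\{\rho'/\delta,R\}.
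\end{equation}
Otherwise Lemma \ref{blow} would give a limit that contradicts \eqref{convex}.

Let $\rho_j=2^jr_\ast$, and let $J\ge0$ be the first index with $\rho_J/\delta>R$. Note that $\rho_J\le R$. We show by induction that
\begin{equation}\label{ind}
h_{\rho_j}(\omega)\ge h_{r_\ast}(\omega)-\gamma'\qquad(0\le j\le J).
\end{equation}
For $j\le2$ this follows from \eqref{soft}, even with $\gamma'/2$. Let $3\le j\le J$. For $i\le j-3$, the induction hypothesis and \eqref{max} give \eqref{second} at radius $\rho_i$. Lemma \ref{wall} therefore yields
$$h_{\rho_{i+3}}(\omega)\ge h_{\rho_{i+2}}(\omega)-C_0\bigl(\rho_i^{-1/2}+\tau\rho_i/(\delta R)\bigr).$$
These errors add up to at most $C_0(4r_0^{-1/2}+2\tau)$, which is less than $\gamma'/2$ for large $r_0$. This proves \eqref{ind}. Applying \eqref{soft} once more, from $\rho_J$ to $R$, completes the proof.
\end{proof}

\begin{proposition}\label{dens}
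For $L\ge1$ there are $\tau(L),C(L)>0$, independent of $\eps$, with the following property. Let $u$ be a solution in $B_R(y)$, $R\ge1$, with a $\tau(L)$-flat coefficient and property $(C_\eps)$. If $\Theta(y,R)\le L\eps$, then $\Theta(y,r)\le C(L)\eps$ for $1\le r\le R$.
\end{proposition}
\begin{proof}
Suppose first that $y=0$ and $u\in\cS(R,\eps,\tau)$. There is $C_2=C_2(N,p)$ such that, for any $L'$ and all $r$ and $1/\tau$ large in terms of $L'$,
\begin{equation}\label{lower}
8r\le R,\quad\Theta(0,8r)\le L'\eps\quad\Longrightarrow\quad\Theta(0,r)\le\Bigl(C_2\max_{\Sp}h_{8r}+1\Bigr)\eps .
\end{equation}
To see this, argue by contradiction and use Lemma \ref{blow} with $b=8$. Apply \eqref{convex} to the function $a$ equal to $1+|x|^2/4$ in $B_2$ and to $|x|$ outside. This gives $\frac\kappa4\mu(B_2)\le\Lambda_8^\infty(a)=\Lambda_8^\infty(|x|)$. Since $|x|$ is a constant multiple of the mean of $|\omega\cdot x|$ over $\Sp$, \eqref{lower} follows.

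Now fix $L'>\max\{8L,\,C_2(C_1L+1)+1\}$. Choose $r_0$ and $1/\tau$ large enough for \eqref{lower} and for Proposition \ref{mono} with $L'$ and $\gamma=1$. We may assume $R\ge r_0$. Let $r\ge r_0$ be minimal such that $\Theta(0,\rho)\le L'\eps$ on $[r,R]$. If $r>r_0$, then $\Theta(0,r)=L'\eps$, and hence $8r\le R$. On $\Sp$ we then have $h_{8r}\le h_R+1\le C_1L+1$, so \eqref{lower} contradicts the choice of $L'$. Thus $r=r_0$, and the claim holds with $C(L)=r_0L'$.

In general, let $d=\operatorname{dist}(y,\partial H)$, and assume $R\ge4$ without loss of generality. If $d\ge R/4$, apply the first case in $B_{R/4}(y)$. Otherwise apply it in $B_{R/2}(y')$, where $y'$ is the projection of $y$ onto $\partial H$. This bounds $\Theta(y,r)\le2\Theta(y',2r)$ for $\max\{d,1\}\le r\le R/4$. If $d>1$, apply it once more in $B_d(y)$.
\end{proof}

We can now remove the hypothesis $(C_\eps)$.

\begin{theorem}\label{interior}
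There are $\eps_0,\tau_0>0$ such that every solution in a ball with a $\tau_0$-flat coefficient has property $(C_{\eps_0})$. Moreover, let $Q$ satisfy (Q1) and let $u$ be a solution in $B_R(y)$, $R\ge1$. Then
$$\Theta(y,R)\le K\quad\Longrightarrow\quad|u(y)|+\sup_{1\le r\le R}\Theta(y,r)\le C(N,p,K).$$
\end{theorem}
\begin{proof}
Let $\tau_0=\tau(2)$. For small $\eps_0$, Sobolev's inequality gives \eqref{clear} for all balls of radius at most $2$. Let $\rho\ge2$, and assume \eqref{clear} for all balls of radius at most $\rho/2$. Suppose that $\Theta(y,\rho)\le\eps_0$. For $z\in B_{\rho/2}(y)$ we have $\Theta(z,\rho/2)\le2\eps_0$. So Proposition \ref{dens} gives $\Theta(z,\ell)\le C(2)\eps_0$ for $1\le\ell\le\rho/2$. By Lemma \ref{small},
$$\int_{B_{\rho/8}(y)}|u|^p\le(C\eps_0)^{p/2}\le\eps_0,$$
provided $\eps_0$ is small in terms of $N$ and $p$. Induction proves the first assertion. The second follows from Proposition \ref{dens} with $L=\max\{1,K/\eps_0\}$ and from local regularity.
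\end{proof}

\begin{proposition}\label{finite}
Assume (Q1), and let $u$ be a solution in $\RN$ with $\Theta(0,r)\le K$ for all $r\ge1$. Then \eqref{cones} holds for a set $\Sigma$ of at most $CK$ points.
\end{proposition}
\begin{proof}
We have $u\in\cS(R,\eps_0,0)$ for all $R$. By Proposition \ref{mono}, $h_r(\omega)$ has a limit $h(\omega)$ as $r\to\infty$. Let $\mu$ and $\cT$ be limits as in Lemma \ref{blow} along some sequence $r_n\to\infty$. By a diagonal argument they are defined on $\RN$.

We have $\Lambda_\rho^\infty(|\omega\cdot x|)=h(\omega)$ for all $\rho$, so $\Lambda_\rho^\infty(|x|)$ is constant. By \eqref{convex}, $\nabla^2|x|:\cT=0$ away from $0$. Since $\cT\ge0$, this means that $\cT=\hat x\otimes\hat x\,\tr\cT$ there. Testing $\dv\cT=0$ with radial vector fields shows that $\tr\cT=dr\,d\sigma(\theta)$ in polar coordinates, for a measure $\sigma$ on $\Sp$. Consequently
$$h(\omega)=\int_{\Sp}|\omega\cdot\theta|\,d\sigma(\theta).$$
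An even measure on $\Sp$ is determined by this cosine transform \cite[Section 3.5]{Sch}. So $\sigma^\ast(A)=\sigma(A)+\sigma(-A)$ does not depend on the sequence, and its mass is at most $CK$.

Let $\Sigma=\{\theta:\sigma^\ast(\{\theta\})\ge\kappa/4\}$. For $\theta\notin\Sigma$, the bound $\mu\le\frac2\kappa\,dr\,d\sigma^\ast$ gives $\rho>0$ such that $\mu(\overline{B_\rho(\theta)})<\rho$ for every limit $\mu$. Hence $\Theta(r\theta,\rho r)\le\eps_0$ for all large $r$, and $\int_{B_{\rho r/8}(r\theta)}|u|^p\le\eps_0$. A finite covering of $\Gamma\cap\Sp$ gives \eqref{cones}.
\end{proof}

\section{Existence via absorbing boundary conditions}
Until the proof of Theorem \ref{main}(iii), we assume $p_\ast\le p<2^\ast$ and either (Q1) or (Q2). Constants may depend on $Q$. Under (Q1) we have $x\cdot\nabla Q=0$, and we put $\alpha=0$. In both cases \eqref{tr} gives
\begin{equation}\label{nontrap}
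\tr T+\tfrac1p|u|^p\,x\cdot\nabla Q\ge\kappa_1E-\kappa_2\Delta|u|^2,
\end{equation}
where $\kappa_1=\frac12(\kappa-\frac\alpha p)>0$ and $\kappa_2=\frac{N-2}4+\frac{\kappa_1}2$.

\subsection{The approximate problem}
Let $R\ge1$, and write $\|\cdot\|$ for the norm of $L^2(\partial B_R)$. With $\cA=(1-\frac14\Delta_{\partial B_R})^{1/2}$, we consider
\begin{equation}\label{approx}
-\Delta u-u=f(u)\ \text{ in }B_R,\qquad \partial_ru-i\cA u=b\ \text{ on }\partial B_R .
\end{equation}
The usual impedance condition has $\cA=1$, and its flux identity controls the trace of $u$ only in $L^2$. Our choice controls it in $H^{1/2}$, which suffices for all $p<2^\ast$.

\begin{lemma}\label{exist}
Let $b$ be smooth with $\|b\|\le M$. Then \eqref{approx} has a solution $u\in H^2(B_R)$ with
\begin{equation}\label{outer}
\Theta(0,R)+\int_{\partial B_R}E\le K,\qquad \|\cA^{-1/2}(\partial_ru+i\cA u)\|\le\|b\|,
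\end{equation}
where $K\ge1$ depends on $M$ but not on $R$.
\end{lemma}
\begin{proof}
Consider first the linear problem with right-hand side $F$. Its sesquilinear form satisfies G\aa rding's inequality on $H^1(B_R)$. If $F=0$ and $b=0$, the imaginary part of the form shows that $u$ has zero Cauchy data, so $u=0$. Hence the linear problem is uniquely solvable for $F\in H^1(B_R)'$.

If $F\in L^2$, then $u\in H^2$. Indeed, write $u=u_0+w$ with $u_0\in H^2\cap H^1_0$ and $w$ harmonic. Then $(\partial_r-i\cA)w\in H^{1/2}(\partial B_R)$. On harmonic polynomials of degree $\ell$, this operator multiplies the trace by a number of modulus at least $c(1+\ell)$. So $w\in H^2$. Interpolation and the subcritical bootstrap now show that $H^1$ solutions of \eqref{approx} lie in $H^2$.

The map $f:H^1\to(H^1)'$ is continuous and compact. By Schaefer's fixed point theorem, it suffices to prove the first bound in \eqref{outer} with $Q$ and $b$ replaced by $sQ$ and $sb$, uniformly for $s\in[0,1]$. This replacement does not affect \eqref{nontrap}, so we omit $s$. From $\im\int_{\partial B_R}\bar u\,\partial_ru=0$ we get
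\begin{equation}\label{flux}
\|\cA^{1/2}u\|^2=-\im\int_{\partial B_R}\bar ub,\qquad\text{hence}\qquad\|u\|\le\|\cA^{1/2}u\|\le M .
\end{equation}
Expanding the square and using \eqref{flux}, we find $\|\cA^{-1/2}(b+2i\cA u)\|=\|\cA^{-1/2}b\|$. This gives the second bound in \eqref{outer}.

Next, $|\re\int_{\partial B_R}\bar u\,\partial_ru|=|\re\int_{\partial B_R}\bar ub|\le M^2$. Integrating $\dv(Tx)$ over $B_R$ and using \eqref{nontrap}, we obtain
$$\kappa_1\Theta(0,R)\le CM^2+\int_{\partial B_R}\Bigl(\tfrac12|\partial_ru|^2-\tfrac12|\nt u|^2+\tfrac12|u|^2+\tfrac1pQ|u|^p\Bigr).$$
Since $\frac12\|\partial_ru\|^2\le\|\cA u\|^2+M^2=\|u\|^2+\frac14\|\nt u\|^2+M^2$, it follows that
$$\kappa_1\Theta(0,R)+\tfrac14\|\nt u\|^2\le CM^2+C\|u\|_{L^p(\partial B_R)}^p .$$
Let $\sigma=(N-1)c_p\in[\frac12,1)$. By scaling, the Sobolev inequality $\|u\|_{L^p(\partial B_R)}\le C\|\cA^\sigma u\|$ holds uniformly for $R\ge1$. By interpolation and \eqref{flux}, its right-hand side is at most $CM^{2-2\sigma}\|\cA u\|^{2\sigma-1}$. The exponent $(2\sigma-1)p=(N-2)p-2(N-1)$ is less than $2$ precisely because $p<2^\ast$. So the last term can be absorbed, and \eqref{outer} follows.
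\end{proof}

\subsection{Uniform bounds}
\begin{lemma}\label{unif}
There is $K_1$, depending on $M$ but not on $R$, such that the solution of Lemma \ref{exist} satisfies $\Theta(0,r)\le K_1$ for $1\le r\le R$. In addition:
\begin{itemize}
\item under (Q1), $|u(y)|+\Theta(y,r)\le K_1$ for $|y|\le R/2$ and $1\le r\le R/2$;
\item under (Q2), $\int_{B_{2r}\setminus B_r}|u|^p\le K_1$ for $1\le r\le R/4$.
\end{itemize}
\end{lemma}
\begin{proof}
Under (Q1), this follows from Theorem \ref{interior}. Assume (Q2). For each $L\ge1$ there are $r_0$ and $C_L$ such that
\begin{equation}\label{annulus}
r_0\le r\le R/4,\quad\Theta(0,4r)\le L\quad\Longrightarrow\quad\int_{B_{2r}\setminus B_r}|u|^p\le C_L .
\end{equation}
Indeed, fix $\vartheta\le\frac12$ so small that $|\nabla Q|\le\tau_0Q/(\vartheta r)$ in $B_{\vartheta r}(y)$ whenever $r\le|y|\le2r$. Put $\lambda^2=\eps_0\vartheta/(4L)$. The function $\lambda u$ solves \eqref{eq} with the coefficient $\lambda^{2-p}Q$. For large $r$, this coefficient is at most $1$ in these balls, and hence $\tau_0$-flat. For $\lambda u$ we have $\Theta(y,\vartheta r)\le\eps_0$. So Theorem \ref{interior} and a covering give \eqref{annulus}.

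Let $r_0\le r\le R/16$, and suppose that $\Theta(0,\rho)\le L$ on $[r,R]$. Let $\zeta$ be smooth and nondecreasing, with $\zeta(s)=s$ for $s\le2$ and $\zeta$ constant for $s\ge3$. We test \eqref{div} with $X=\chi_{R/4}\,\zeta(|x|/r)\hat x$. The symmetric matrix $Y=\nabla X-r^{-1}\chi_{2r}I$ vanishes in $B_r$. It satisfies $Y\ge-CR^{-1}I$, $|Y|\le C/|x|$ and $|\Delta\tr Y|\le C/|x|^3$. The field $X-\chi_{2r}x/r$ is bounded and also vanishes in $B_r$. Therefore \eqref{nontrap}, \eqref{T} and \eqref{annulus} give
$$\Theta(0,r)\le C\Theta(0,R)+C\int_{r<|x|<R/4}\Bigl(\frac{|u|^p}{|x|}+\frac{|u|^2}{|x|^3}\Bigr)\le C_3K+\frac{C_L'}{r},$$
where $C_3$ does not depend on $L$.

Take $L=(C_3+17)K$, and increase $r_0$ so that $C'_L/r_0\le1$. We may assume $R\ge4r_0$. Let $r\ge r_0$ be minimal such that $\Theta(0,\rho)\le L$ on $[r,R]$. If $r>r_0$, then $\Theta(0,r)=L$ and hence $r\le R/16$, which contradicts the last estimate. So $r=r_0$. The remaining claims follow from \eqref{annulus}, and from Sobolev's inequality for radii below $r_0$.
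\end{proof}

\subsection{Estimating distant sources}
For $N=3$, a filament need not give an absolutely convergent contribution to \eqref{LS}. The next lemma supplies the necessary cancellation, up to the boundary of $B_R$.

\begin{lemma}\label{tail}
There are $\eta,C,r_0>0$ with the following property. Let $A=\{r<|y|<r'\}$, where $r\ge r_0$ and $2r\le r'\le16r$. Let $u\in H^2(A)$ solve \eqref{eq}, and let $\Psi$ satisfy
\begin{equation}\label{Psi}
\Delta\Psi+\Psi=0,\qquad|\Psi|+|\nabla\Psi|+|y||\nt\Psi|\le|y|^{-\frac{N-1}2}\quad\text{in }A .
\end{equation}
Then
$$\Bigl|\int_A\Psi f(u)\Bigr|\le Cr^{-\eta}\Bigl(1+\frac1r\int_AE+\int_{\partial A}E\Bigr).$$
\end{lemma}
\begin{proof}
Let $N\ge4$ and $t=r^{-\frac{N-1}2}$. Then $|f(u)|\le Ct^{p-1}+C(1+t^{p-3})E$. Since $p\ge p_\ast$, we have $t^pr^N=t^{p-2}r\le r^{-1}$, and also $tr\le r^{-1/2}$. This proves the claim, even with the absolute value inside the integral.

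Let $N=3$, so that $4\le p<6$. We first show that there is $\delta\in(0,\frac12]$ such that
\begin{equation}\label{hole}
\int_{A\cap B_1(y)}E\le Cr^{-\delta}\int_{A\cap B_{\sqrt r}(y)}E+C\sqrt r\,\beta\qquad(y\in A),
\end{equation}
where $\beta=\int_{\partial A\cap B_{\sqrt r}(y)}E$. Let $B_\ell(z)\subset B_{\sqrt r}(y)$ with $\ell\ge1$. If $Q$ has an interface, assume that it contains $z$ or misses $B_\ell(z)$. Put $F(\ell)=\int_{A\cap B_\ell(z)}E$. Test \eqref{div} in $A$ with $\chi_\ell(x-z)(x-z)$ and use \eqref{coer}. Under (Q2), the term containing $\nabla Q$ is $O(r^{-1/2})E$ and can be absorbed. We find
$$F(\ell/2)\le C\bigl(F(\ell)-F(\ell/2)\bigr)+C\ell\beta .$$
Widman's hole-filling argument \cite{W} turns this into $F(\ell/2)\le\vartheta F(\ell)+\ell\beta$ with $\vartheta<1$. Iterating about $z=y$, from radius $\sqrt r/4$, gives \eqref{hole}. If $y$ is at distance $d<\sqrt r/4$ from the interface, we iterate in two stages. The first is about the projection of $y$, from radius $\sqrt r/2$ to $2\max\{d,1\}$. The second, needed if $d>1$, is about $y$, from radius $d$ to $1$.

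Now let $(\phi_j)$ be a smooth partition of unity on $\mathbb S^2$, subordinate to caps of radius $r^{-1/2}$ whose fourfold enlargements have bounded overlap. Extend the $\phi_j$ homogeneously of degree zero. We can arrange that $|\nabla\phi_j|\le Cr^{-1/2}$ and $|\Delta\phi_j|\le C/r$ in $A$. Let $\Gamma_j$ be the cone over the $j$-th enlarged cap, and put
$$I_j=\int_A\phi_j\Psi f(u),\qquad m_j=\int_{A\cap\Gamma_j}E+r\int_{\partial A\cap\Gamma_j}E .$$

Suppose that $m_j\ge r^{\delta/2}$. We write $f(u)=-(\Delta+1)u$ and use Green's formula. As $\nabla\phi_j$ is tangential, \eqref{Psi} gives $|(\Delta+1)(\phi_j\Psi)|\le Cr^{-2}$. The volume of $A\cap\Gamma_j$ is $O(r^2)$, and the area of $\partial A\cap\Gamma_j$ is $O(r)$. By Cauchy--Schwarz,
$$|I_j|\le Cm_j^{1/2}/r\le Cr^{-1-\delta/4}m_j .$$

Suppose that $m_j<r^{\delta/2}$. By \eqref{hole}, $\int_{A\cap B_1(y)}E\le Cr^{-\delta/2}$ for all $y\in A$ in the support of $\phi_j$. Sobolev's inequality gives
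$$\int_{A\cap B_{1/2}(y)}|u|^{p-1}\le C\Bigl(\int_{A\cap B_1(y)}E\Bigr)^{\frac{p-1}2}\le Cr^{-\delta/4}\int_{A\cap B_1(y)}E .$$
A covering shows that $|I_j|\le Cr^{-1-\delta/4}m_j$ in this case too. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Existence and nonexistence of scattering solutions}
Put $c_N=(2\pi)^{\frac{N-1}2}e^{-i\frac{N-1}4\pi}$. We recall the standard expansions
\begin{align}
\Phi(x-r\theta)&=\tfrac{i}{2\bar c_N}\,r^{-\frac{N-1}2}e^{ir}\bigl(e^{-ix\cdot\theta}+O(r^{-1})\bigr),\label{asPhi}\\
\varphi_\psi(r\theta)&=r^{-\frac{N-1}2}\bigl(c_Ne^{ir}\psi(\theta)+\bar c_Ne^{-ir}\psi(-\theta)+O(r^{-1})\bigr).\label{asH}
\end{align}
They hold for bounded $x$ and smooth $\psi$ as $r\to\infty$, and may be differentiated once in $r$ and $\theta$. In particular $\Phi(x-\cdot)$ and $\overline{\varphi_\psi}$ satisfy \eqref{Psi} at large distances, up to a constant factor.

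\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Choose smooth $g_R\to g$ in $L^2(\Sp)$ with $\|g_R\|_2\le\|g\|_2$. Let $u_R$ be the solution given by Lemma \ref{exist} for
$$b_R(R\theta)=-2i\bar c_NR^{-\frac{N-1}2}e^{-iR}g_R(-\theta).$$
By Lemma \ref{unif} and local regularity, $u_R$ converges in $C^1_{\rm loc}$, along a sequence $R\to\infty$, to a solution $u$ of \eqref{eq}. The limit inherits the bounds of Lemma \ref{unif}. Under (Q1) this gives (a), and Proposition \ref{finite} gives (c).

Let $\Psi$ be $\Phi(x-\cdot)$ or $\overline{\varphi_\psi}$. Let $s$ be large and $R\ge2s$. Starting from $s_0=s$, and as long as $s_i<R/16$, choose $s_{i+1}\in[2s_i,3s_i]$ with $\int_{\partial B_{s_{i+1}}}E(u_R)\le3K_1$. This is possible by Lemma \ref{unif}. Take $R$ as the last radius. Summing Lemma \ref{tail} over the resulting shells and using \eqref{outer}, we get
$$\Bigl|\int_{B_R\setminus B_s}\Psi f(u_R)\Bigr|\le Cs^{-\eta}\Bigl(1+\int_{\partial B_s}E(u_R)\Bigr).$$
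Averaging in $s$ with the weight $-\partial_s\chi_\rho$ gives
\begin{equation}\label{far}
\Bigl|\int_{B_R}(1-\chi_\rho)\Psi f(u_R)\Bigr|\le C\rho^{-\eta}\qquad(R\ge2\rho).
\end{equation}

Green's formula reads
$$u_R(x)=\int_{B_R}\Phi(x-y)f(u_R)\,dy+\int_{\partial B_R}\bigl(\Phi(x-\cdot)\,\partial_ru_R-u_R\,\partial_r\Phi(x-\cdot)\bigr).$$
By \eqref{outer} and \eqref{asPhi}, the boundary term equals $\int_{\partial B_R}\Phi(x-\cdot)(\partial_ru_R-iu_R)+O(R^{-1})$. The operator $\cA$ is real and symmetric, and $\|(\cA-1)v\|\le\frac12\|\nt v\|$. So we may replace $iu_R$ by $i\cA u_R$, with another error $O(R^{-1})$. The boundary term is thus $\int_{\partial B_R}\Phi(x-\cdot)b_R+O(R^{-1})$, which tends to $\varphi_g(x)$. Letting $R\to\infty$ and using \eqref{far}, we obtain
$$\Bigl|u(x)-\varphi_g(x)-\int\chi_\rho(y)\Phi(x-y)f(u)(y)\,dy\Bigr|\le C\rho^{-\eta},$$
locally uniformly in $x$. Hence $u$ solves \eqref{LS}.

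To prove (b), let $\psi$ be smooth and put $G_R(R\theta)=R^{-\frac{N-1}2}e^{-iR}\bar\psi(\theta)$. In the same way, Green's formula and \eqref{asH} give
$$\int_{\Sp}g\bar\psi+\frac{i}{2|c_N|^2}\int_{B_R}\overline{\varphi_\psi}\,f(u_R)=-\frac i{2c_N}\int_{\partial B_R}G_R\,(\partial_ru_R+i\cA u_R)+o(1).$$
We have $\|\cA^{1/2}G_R\|\to\|\psi\|_2$ and $\|b_R\|\le2|c_N|\|g\|_2$. By \eqref{outer}, the right-hand side has modulus at most $\|\psi\|_2\|g\|_2+o(1)$. By \eqref{far}, the limit in \eqref{gout} exists, and the left-hand side tends to $\langle g_{\rm out},\bar\psi\rangle$. This proves (b).

Under (Q2), Lemma \ref{unif} gives $\int_{B_{2r}\setminus B_r}|f(u)|^{p'}\le Cr^{-\beta p'}$. So $f(u)\in L^{p'}(\RN)$. The outgoing resolvent maps $L^{p'}$ boundedly to $L^p$ \cite{KRS,G}, and the functions in its range satisfy \eqref{somm} (\cite[Theorem 8]{G}; see also \cite{CEW}). By \eqref{LS}, $u_{\rm sc}$ is the image of $f(u)$ under this map. Since $\varphi_g\in L^p$ by the Stein--Tomas theorem, $u\in L^p$. Caccioppoli's inequality and local regularity then give $u\in L^\infty$.
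\end{proof}

For $p\ge2^\ast$ we have $\kappa\le0$, and Pohozaev's identity takes the opposite sign. A large incident wave then sees the medium as a Dirichlet obstacle. This conflicts with the identity of Morawetz and Ludwig \cite{ML} for star-shaped obstacles.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Fix $R$ with $\overline\Omega\subset B_{R/2}$, and define the quadratic form
$$\cW(u)=\int_{B_R}|u|^2-\int_{\partial B_R}\Bigl(\tfrac R2\bigl(|\partial_ru|^2-|\nt u|^2+|u|^2\bigr)+\tfrac{N-2}2\re(\bar u\,\partial_ru)\Bigr).$$
Let $u$ be a locally bounded solution of \eqref{eq}. Integrating $\dv(Tx)$ over $B_R$ and using (Q3), we get
\begin{equation}\label{poho}
\cW(u)=-\int_\Omega\Bigl(\kappa q+\frac{x\cdot\nabla q}p\Bigr)|u|^p+\frac1p\int_{\partial\Omega}q|u|^p\,x\cdot\nu\ge c\int_\Omega|x|^2q|u|^p
\end{equation}
for some $c>0$.

Suppose that $u_n$ solves \eqref{LS} with incident wave $t_n\varphi$, where $t_n\to\infty$. Put $\lambda_n=t_n+\|u_n\|_{L^2(B_{2R})}$ and $w_n=u_n/\lambda_n$. Passing to a subsequence, we may assume $t_n/\lambda_n\to s\in[0,1]$. The $w_n$ solve the linear equation outside $\overline\Omega$, so a further subsequence converges in $C^1$ near $\partial B_R$. In particular $\cW(w_n)$ is bounded, and \eqref{poho} gives
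\begin{equation}\label{opaque}
\lambda_n^{p-2}\int_\Omega|x|^2q|w_n|^p\le C .
\end{equation}
The function $|x|^{-4/(p-2)}$ is locally integrable. So H\"older's inequality shows that $w_n\to0$ in $L^2_{\rm loc}(\Omega)$. By \eqref{opaque} and Caccioppoli's inequality, $w_n$ is bounded in $H^1_{\rm loc}(B_{2R}\setminus\{0\})$. Outside $B_R$, Green's formula expresses the outgoing function $w_n-(t_n/\lambda_n)\varphi$ through its Cauchy data on $\partial B_R$.

It follows that a subsequence converges in $L^2_{\rm loc}(\RN)$ to some $w\in H^1_{\rm loc}(\RN)$ such that
$$w=0\ \text{in }\Omega,\qquad\Delta w+w=0\ \text{outside }\overline\Omega,\qquad s+\|w\|_{L^2(B_{2R})}=1,\qquad\cW(w)\ge0 .$$
Moreover $w-s\varphi$ is outgoing. Being a solution of the exterior Dirichlet problem, $w$ is smooth up to $\partial\Omega$. Integrating $\dv(Tx)$ over $B_R\setminus\Omega$ for this linear solution gives
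$$\cW(w)=-\frac12\int_{\partial\Omega}|\partial_\nu w|^2\,x\cdot\nu .$$
Hence $\partial_\nu w=0$. So $w$ is an entire solution of the linear equation that vanishes in $\Omega$, and $w=0$. But then $s=1$, and $\varphi$ is an entire outgoing solution. This forces $\varphi=0$, a contradiction.
\end{proof}

\begin{remark}
\rm The exponent $2^\ast$ is also a threshold for $Q\equiv1$, within the radial class. If $g$ is constant and $p_\ast\le p<2^\ast$, our construction can be carried out among radial functions. For $p=2^\ast$ and large constant $g$, there is no radial solution of \eqref{LS}.

Indeed, a radial solution is a real one times a constant phase, so we may take it real. Put $m=\frac{N-2}2$ and $v(s)=e^{ms}u(e^s)$. The function $F=\frac12v'^2+\frac12(e^{2s}-m^2)v^2+\frac1p|v|^p$ vanishes at $-\infty$ and satisfies $0\le F'=e^{2s}v^2\le Ce^{2s}(1+F)$. So $F(0)$, and with it $|u(1)|+|u'(1)|$, is bounded by a constant depending only on $N$.

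For $r\ge1$ put $w=r^{\frac{N-1}2}u$ and $G=\frac12w'^2+\frac12w^2+\frac1pr^{-(p-2)\frac{N-1}2}|w|^p$. Then $G'\le Cr^{-2}G$. Thus $|u|+|u'|\le Cr^{-\frac{N-1}2}$ for $r\ge1$. Green's formula and \eqref{LS} now give $|\varphi_g(0)|\le C(N)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 27--49.
\bibitem{BFT} G. Baruch, G. Fibich and S. Tsynkov, \emph{A high-order numerical method for the nonlinear Helmholtz equation in multidimensional layered media}, J. Comput. Phys. 228 (2009), 3789--3815.
\bibitem{CEW} H. Chen, G. Ev\'equoz and T. Weth, \emph{Complex solutions and stationary scattering for the nonlinear Helmholtz equation}, SIAM J. Math. Anal. 53 (2021), 2349--2372.
\bibitem{EW} G. Ev\'equoz and T. Weth, \emph{Dual variational methods and nonvanishing for the nonlinear Helmholtz equation}, Adv. Math. 280 (2015), 690--728.
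\bibitem{EY} G. Ev\'equoz and T. Ye\c{s}il, \emph{Dual ground state solutions for the critical nonlinear Helmholtz equation}, arXiv:1707.00959.
\bibitem{GHSZ} J. Gell-Redman, A. Hassell, J. Shapiro and J. Zhang, \emph{Existence and asymptotics of nonlinear Helmholtz eigenfunctions}, SIAM J. Math. Anal. 52 (2020), 6180--6221.
\bibitem{G} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. 328 (2004), 1--25.
\bibitem{K} P. L. Kelley, \emph{Self-focusing of optical beams}, Phys. Rev. Lett. 15 (1965), 1005--1008.
\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.
\bibitem{M} R. Mandel, \emph{Uncountably many solutions for nonlinear Helmholtz and curl-curl equations}, Adv. Nonlinear Stud. 19 (2019), 569--593.
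\bibitem{ML} C. S. Morawetz and D. Ludwig, \emph{An inequality for the reduced wave operator and the justification of geometrical optics}, Comm. Pure Appl. Math. 21 (1968), 187--203.
\bibitem{PV} B. Perthame and L. Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.
\bibitem{RV} A. Ruiz and L. Vega, \emph{On local regularity of Schr\"odinger equations}, Internat. Math. Res. Notices (1993), 13--27.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Se} M. Sever, \emph{An existence theorem for some semilinear elliptic systems}, J. Differential Equations 226 (2006), 572--593.
\bibitem{SS} R. Shahmurov and V. Shahmurov, \emph{Angular Besov refinement of the spherical Stein--Tomas theorem}, arXiv:2611.09507.
\bibitem{W} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
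\bibitem{Y} D. Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm. Math. Phys. 154 (1993), 523--554.
\end{thebibliography}

\end{document}
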